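\documentclass{amsproc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{main}{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{setup}[theorem]{Setup}

\def\A{{\mathbb A}}\def\G{{\mathbb G}}\def\P{{\mathbb P}}
\def\Q{{\mathbb Q}}\def\Z{{\mathbb Z}}
\def\cD{{\mathcal D}}\def\cE{{\mathcal E}}\def\cF{{\mathcal F}}
\def\cH{{\mathcal H}}\def\cL{{\mathcal L}}\def\cO{{\mathcal O}}
\def\cR{{\mathcal R}}\def\cV{{\mathcal V}}\def\cZ{{\mathcal Z}}
\def\ba{{\mathbf a}}\def\bu{{\mathbf u}}\def\bv{{\mathbf v}}\def\bw{{\mathbf w}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\SL}{SL}
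\DeclareMathOperator{\hgt}{ht}
\newcommand{\pa}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Flag varieties from Bott--Samelson towers]{Flag varieties from Bott--Samelson towers: rigidity, moduli and exotic buildings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the characterization of flag varieties by their $\P^1$-bundle structures, for every generalized Cartan matrix and in every characteristic. We show that every admissible choice of cocycles in the Bott--Samelson construction comes from an ind-variety with $\P^1$-bundle structures, whose points form a building, and that the deformations of the construction are graded by imaginary roots. Hence these varieties are rigid in finite type and homogeneous in affine type. In indefinite type we find non homogeneous ones in every positive characteristic; their moduli come from the failure of the Poincar\'e lemma. As an application we construct continuum many locally finite buildings of hyperbolic type and rank ten.
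\end{abstract}

\maketitle

\section{Introduction}

A Bott--Samelson variety (\cite{BS,Dem}) parametrizes the chains of lines of prescribed types that start at a point of a flag manifold $G/B$. Its construction uses only the $\P^1$-bundle structures of $G/B$, so it can be repeated on any variety carrying such structures. In this way Occhetta, Sol\'a Conde, Watanabe and Wi\'sniewski proved that a complex Fano manifold whose elementary contractions are $\P^1$-bundles is a complete flag manifold (\cite{OSWW}). Their motivation was the Campana--Peternell conjecture, a proof of which has recently been announced in \cite{JL}. Grojnowski and Shepherd-Barron extended the characterization to projective schemes over any base, and observed that in the ind-projective case one obtains a generalized Cartan matrix (\cite{GSB}).

Each step of the construction is given by a cocycle, on which the geometry imposes one visible condition: it must be nonzero on certain rational curves. We call a tower of $\P^1$-bundles built from such cocycles \emph{admissible}. In the presence of multiple edges the cocycles depend on parameters. In \cite{OS}, Occhetta and Sol\'a Conde explained these parameters, for one word in each of the types ${\rm B}_2$, ${\rm G}_2$ and ${\rm F}_4$, as variations of an isotropy structure that can be undone by automorphisms. They left open whether this happens for every reduced word, and pointed out that a failure could produce new varieties related to flag varieties by deformation.

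We show that there is no failure in finite type, in any characteristic, and that beyond finite type the new varieties exist. By a \emph{flag variety of type $A$} we mean an ind-projective variety with $\P^1$-bundle structures whose intersection matrix is $A$, and which is the union of its normal Schubert varieties (Definition \ref{def:flag}). No group action is assumed. The towers of the Kac--Moody flag variety are called \emph{standard}.

\begin{main}
Let $A$ be a generalized Cartan matrix with Weyl group $W$, and let $k$ be a perfect field of characteristic $p\geq 0$.
\begin{enumerate}
\item Every admissible tower of type $A$ is a Bott--Samelson variety of a flag variety of type $A$. The $k$-points of such a flag variety are the chambers of a building of type $W$.
\item If $A$ is of finite type, then every admissible tower is standard. If $A$ is of affine type and $k=\overline k$, then every flag variety of type $A$ is homogeneous.
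\item Let $k=\overline k$, $p>0$ and $A=\left(\begin{smallmatrix}2&-a\\-1&2\end{smallmatrix}\right)$, with $p\mid a$. The nonstandard admissible towers with word $(1,2,1,2)$ are classified by the pointed projective lines with an effective divisor of degree $a/p-2$. If $a\geq 5p$, there is a flag variety of type $A$ whose automorphism group has infinitely many orbits.
\item Let $k$ be finite, and let $A$ be indecomposable. Assume that its diagram properly contains ${\rm A}_{2n-1}^{(2)}$ $(n\geq3)$, ${\rm D}_{n+1}^{(2)}$ $(n\geq 2)$ or ${\rm E}_6^{(2)}$, with $p=2$, or ${\rm D}_4^{(3)}$, with $p=3$. Then the flag varieties of type $A$ give $2^{\aleph_0}$ pairwise nonisomorphic buildings. All their spherical residues are buildings of split groups over $k$.
\end{enumerate}
\end{main}

The first half of (2) solves the problem of \cite{OS}: every word of finite type is flag--compatible. By (2) and (3), the principle that $\P^1$-bundle structures force homogeneity extends to affine type, and fails beyond it in every positive characteristic. Part (4) should be compared with Tits' classification of the affine buildings of rank at least four (\cite{T86}), and with the constructions of \cite{Ro,RT}. Ronan's free construction excludes irreducible spherical residues of rank three, whereas (4) applies to a diagram in which all residues of rank at most eight are spherical. We do not determine all the pairs $(A,p)$ admitting nonstandard towers. Our non homogeneous examples have infinite dimension, so they do not decide the Campana--Peternell problem in positive characteristic.

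The cohomology of the tangent bundle of a Bott--Samelson variety has been studied in \cite{CKP,KS}; in the multiply laced cases the vanishing of $H^1$ depends on the word. We work instead with the logarithmic tangent bundle. The key point is that a deformation of a tower extends after inserting a letter anywhere in its word. Inserting it at the end, we can continue any tower indefinitely. Inserting it at the beginning, we get a Weyl group symmetry on the weights of the deformations. The proof rests on Petrov's decomposition theorem for Frobenius split varieties (\cite{Pe}).

\bigskip
\noindent{\bf Outline of the paper:} Section \ref{sec:not} fixes the notation. In Section \ref{sec:towers} we define towers and flag varieties and prove the cohomological results. Section \ref{sec:def} degenerates every admissible tower to a standard one. The four parts of the Main Theorem are then proved, in order, in Sections \ref{sec:flag} to \ref{sec:build}.

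\section{Notation}\label{sec:not}

We fix a perfect field $k$ of characteristic $p\geq0$, and a generalized Cartan matrix $A=(\pa{\alpha_j}{\alpha_i^\vee})_{i,j\in I}$, not necessarily symmetrizable. We denote by $Q$ the root lattice, by $\Delta_+$ the set of positive roots, by $\hgt:Q\to\Z$ the height, and by $s_i\in W$ the simple reflections; see \cite{Kac}. The split torus with character group $Q$ is denoted by $T$. Matrices of affine type are indecomposable, and their positive imaginary roots are the positive multiples of the null root $\delta$.

A \emph{word} is a finite sequence $\bw=(l_1,\dots,l_r)$ in $I$, and a \emph{subword} is any subsequence. The \emph{Demazure product} of $\bw$ is the largest element of $W$, in the Bruhat order, represented by a subword. An \emph{infinite word} is always assumed to contain every letter infinitely often, so that every word is a subword of it.

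An ind-scheme is \emph{ind-projective} if it is an increasing union of projective $k$-schemes and has a line bundle which is ample on each of them. A $\P^1$-bundle is a smooth projective morphism with geometric fibers $\P^1$. We use Grothendieck's projectivization, and often write line bundles additively.

\section{Bott--Samelson towers}\label{sec:towers}

Let $Z_0$ be the spectrum of $k$, $k[\tau]$ or $k[\tau]/(\tau^n)$. Consider $\P^1$-bundles $g_m:Z_m\to Z_{m-1}$ with sections $\sigma_m$, for $1\leq m\leq r$. On $Z=Z_r$ we denote by $D_m$ the inverse image of $\sigma_m(Z_{m-1})$, and we set
$$D=\sum_m D_m,\qquad \gamma_m=\bigcap_{n\neq m}D_n\cong\P^1,\qquad \Theta=T_{Z/Z_0}(-\log D).$$
The $D_m$ are a basis of $\Pic(Z)$, and the matrix $(D_n\cdot\gamma_m)$ is unitriangular. Given a word $\bw=(l_1,\dots,l_r)$, we may thus define line bundles $L_i$, $K_i$, $\rho$ by
$$L_i\cdot\gamma_m=\delta_{i,l_m},\qquad K_i\cdot\gamma_m=-\pa{\alpha_i}{\alpha_{l_m}^\vee},\qquad \rho=\sum_{i\in I} L_i.$$
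Adjunction on the $\gamma_m$ gives $K_Z+D=-\rho$.

\begin{definition}
The above data form a \emph{tower of type $A$ with word $\bw$} if the relative canonical bundle of $g_m$ is $K_{l_m}$, for all $m$. Then $Z_m=\P(\cF_m)$, where
$$0\to K_{l_m}\to\cF_m\to\cO\to0$$
is an extension on $Z_{m-1}$, whose class $\zeta_m\in H^1(Z_{m-1},K_{l_m})$ is defined up to units. A tower over $k$ is \emph{admissible} if $\zeta_m|_{\gamma_n}\neq0$ whenever $n<m$ and $l_n=l_m$.
\end{definition}

This is the nontriviality on repeated curves of \cite{OS}. Isomorphisms of towers respect projections and sections. An intersection of some of the $D_m$ is called a \emph{stratum}. It is a tower for the corresponding subword, and $L_i$, $K_i$ restrict to the bundles with the same names.

\begin{definition}\label{def:flag}
Let $X$ be an ind-projective ind-scheme with $\P^1$-bundles $\pi_i:X\to X^i$, $i\in I$, such that:
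\begin{itemize}
\item[(F1)] the relative tangent bundle of $\pi_j$ has degree $\pa{\alpha_j}{\alpha_i^\vee}$ on the fibers of $\pi_i$.
\end{itemize}
For $x\in X(k)$, the \emph{Bott--Samelson variety} $f_\bw:Z_\bw(x)\to X$ is defined by $Z_0=\{x\}$ and $Z_m=Z_{m-1}\times_{X^{l_m}}X$. Its image is denoted by $X_\bw(x)$. We call $X$ a \emph{flag variety of type $A$} if, for some $x\in X(k)$:
\begin{itemize}
\item[(F2)] $X=\bigcup_\bw X_\bw(x)$ as ind-schemes, and $f_{\bw*}\cO=\cO_{X_\bw(x)}$ for every $\bw$.
\end{itemize}
Isomorphisms of flag varieties respect each $\pi_i$, and $X$ is \emph{homogeneous} if $\Aut(X)$ is transitive on $X(k)$.
\end{definition}

The tower $Z_\bw(x)$ is admissible, since its strata with word $(i,i)$ are $\P^1\times\P^1$.

\begin{setup}\label{set:std}
The \emph{standard tower} is $Z^\circ_\bw=P_{l_1}\times^B\dots\times^BP_{l_r}/B$, where $B\subset P_i$ are the Borel and minimal parabolic subgroups of the Kac--Moody group. We use the following facts (\cite{Ma1,Ma2}; see also \cite[Chapters 7, 8]{Ku}).
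\begin{itemize}
\item[(S1)] $Z^\circ_\bw$ is defined over $\Z$, and the $L_i$ are globally generated.
\item[(S2)] The image of the morphism defined by $\rho$ has dimension $\ell(w)$, where $w$ is the Demazure product of $\bw$. If $\bw$ is reduced, then $\rho\sim\sum n_mD_m$ with all $n_m>0$.
\item[(S3)] $T$ and $B$ act on the tower. If $l_1=i$, the root subgroup $\SL_2$ of $\alpha_i$ acts on $Z_\bw^\circ$, compatibly with the projections, preserving $D_2,\dots,D_r$.
\end{itemize}
For $\beta\in Q$ we denote by $\cL(\beta)$ the homogeneous line bundle whose fiber at the base point has weight $\beta$. Thus $K_i=\cL(\alpha_i)$, and the standard classes $\zeta_m^\circ$ are $T$-invariant.
\end{setup}

\subsection{Descent along root strings}

The next lemma is an equivariant form of the descent rules of \cite{OSWW,OS}. In finite type, root strings are used in the same way in \cite{GSB}.

\begin{lemma}\label{lem:descent}
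The weights of $H^1(Z^\circ_\bw,K_j)$ lie in $\Delta_+\cup\{0\}$, and involve only $j$ and the letters of $\bw$. The zero weight space is spanned by the standard class.
\end{lemma}

\begin{proof}
Let $i=l_r$ and $n=\pa\beta{\alpha_i^\vee}$. If $n\leq0$, then $Rg_{r*}\cL(\beta)$ sits in degree zero and is filtered by the $\cL(\beta+c\alpha_i)$, $0\leq c\leq-n$. If $n\geq1$, it sits in degree one and is filtered by the $\cL(\beta-c\alpha_i)$, $1\leq c\leq n-1$. For $\beta\in\Delta_+\setminus\{\alpha_i\}$ these weights are positive roots, since root strings are unbroken. For $\beta\in\{0,\alpha_i\}$ we get only the weight $0$.

Start from $\beta=\alpha_j$ and descend to the point. All the terms have weights in $\Delta_+\cup\{0\}$. A zero weight in degree one can be created only from a simple root in degree zero. The only such term is $\alpha_j$ itself, which occurs once, and turns into $0$ the first time that we meet the letter $j$. So the zero weight space has dimension at most one, and vanishes if $j$ does not occur in $\bw$. If $j$ occurs, the standard class is nonzero.
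\end{proof}

\subsection{A vanishing theorem}

We first need some ample divisors on $Z=Z_\bw^\circ$; we use the basis of $\Pic(Z)$ introduced in \cite{LT}.

\begin{lemma}\label{lem:ample}
Fix $m$. There are ample $\Q$-divisors $\rho+\sum\epsilon_nD_n$ with $0<\epsilon_n<1$ for $n\neq m$, and with $0<|\epsilon_m|<1$ and $\epsilon_m$ of either sign.
\end{lemma}

\begin{proof}
Let $M_n$ be the pullback of $L_{l_n}$ from $Z_n$. On $Z_n$ this bundle is nef and $g_n$-ample, so $H=\sum c_nM_n$ is ample if all the $c_n$ are positive. Let $n^+$ be the next position after $n$ carrying the letter $l_n$. Then $c_n=H\cdot\gamma_n-H\cdot\gamma_{n^+}$, the last term being omitted if $n^+$ does not exist.

Take $H=\rho+\sum\epsilon_hD_h$. The number $D_h\cdot\gamma_n$ equals $0$, $1$ or $\pa{\alpha_{l_h}}{\alpha_{l_n}^\vee}$, according as $h<n$, $h=n$ or $h>n$. Hence $c_n$ is close to $1$ if $n^+$ does not exist and the $\epsilon_h$ are small, and otherwise
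$$c_n=\epsilon_n+\epsilon_{n^+}+\sum_{n<h<n^+}\pa{\alpha_{l_h}}{\alpha_{l_n}^\vee}\epsilon_h.$$
Set $\epsilon_m=0$ and $\epsilon_h=\eta C^{|h-m|}$ for $h\ne m$, with $C$ large and then $\eta>0$ small. One of the first two terms dominates the sum, so $H$ is ample. Finally we perturb $\epsilon_m$.
\end{proof}

\begin{proposition}\label{prop:van}
Let $Z=Z^\circ_\bw$, let $1\leq m\leq r$, and let $L$ be a nonnegative combination of the $L_i$. Then
\begin{align*}
H^q(Z,L)=H^q(Z,L-D_m)&=0\quad\text{for } q\geq1,\\
H^q(Z,\Theta)=H^q(Z,\Theta(-D_m))&=0\quad\text{for } q\geq2.
\end{align*}
\end{proposition}

\begin{proof}
By semicontinuity and base change we may assume that $p>0$ and $k=\overline k$. Let $H=L+\rho+\sum\epsilon_nD_n$, with $\epsilon_n$ as in Lemma \ref{lem:ample}. We claim that
\begin{equation}\label{eq:AN}
H^q\big(Z,\Omega^e(\log D)\otimes\lfloor H\rfloor\big)=0\quad\text{for }e+q>r.
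\end{equation}
Here $\lfloor H\rfloor$ is $L+\rho$ or $L+\rho-D_m$, according to the sign of $\epsilon_m$. Since $\Omega^r(\log D)=-\rho$ and $\Omega^{r-1}(\log D)\otimes\rho=\Theta$, the claim implies the statement.

Following \cite{MO}, we pass to a root stack. We may assume that $\epsilon_n=b_n/N$ with $N$ prime to $p$. Let $\nu:\cR\to Z$ be the stack of $N$-th roots $\cD_n$ of the divisors $D_n$. It is a smooth tame Deligne--Mumford stack, and $\cH=\nu^*(L+\rho)+\sum b_n\cD_n$ is a line bundle whose $N$-th power comes from an ample bundle on $Z$. As $N\nmid b_n$, taking invariants in the local charts $x=y^N$ gives
$$\nu_*(\Omega^e_\cR\otimes\cH)=\Omega^e(\log D)\otimes\lfloor H\rfloor,$$
and $\nu_*$ is exact.

Choose a section of $\rho=-K_Z-D$ not vanishing at the point $\bigcap D_n$, and regard it as a section $s$ of $-K_Z$. By the criterion of Mehta and Ramanathan (\cite[Proposition 1.3.11]{BK}), a scalar multiple of $s^{p-1}$ is a Frobenius splitting of $Z$. Since $K_\cR+\sum\cD_n=\nu^*(K_Z+D)$, the section $s$ extends to a section of $-K_\cR$. The resulting map $F_*\cO_\cR\to\cO_\cR$ is a splitting over $Z\setminus D$, hence everywhere.

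Now let $C=F_*\Omega^\bullet_\cR$. The complex $F^*C$ is the direct sum of its shifted cohomology sheaves. For schemes this is due to Bhatt and to Vologodsky, and it is extended to smooth stacks in \cite[Theorem 1.2 and Section 5]{Pe}. By the splitting, $C\otimes\cH$ is a direct summand of $F_*F^*(C\otimes\cH)$, so the spectral sequence computing its hypercohomology from its cohomology sheaves degenerates. The Cartier isomorphism then gives, as in \cite{DI},
$$\sum_{e+q=n}h^q(\Omega_\cR^e\otimes\cH)=\dim{\mathbb H}^n(C\otimes\cH)\leq\sum_{e+q=n}h^q(\Omega_\cR^e\otimes\cH^p).$$
For $n>r$, iteration and Serre vanishing prove (\ref{eq:AN}).
\end{proof}

Writing $\Theta_m$ for the logarithmic tangent bundle of $Z_m$, the kernel of the surjection $\Theta_r\to g_r^*\Theta_{r-1}$ is $T_{g_r}(-D_r)=\cO_{\P(\cF_r)}(1)$. We obtain an exact sequence
\begin{equation}\label{eq:LES}
\cdots\to H^q(\cF_r)\to H^q(\Theta_r)\to H^q(\Theta_{r-1})\xrightarrow{\ \partial\ }H^{q+1}(\cF_r)\to\cdots
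\end{equation}

\begin{corollary}\label{cor:surj}
On a standard tower $Z$:
\begin{enumerate}
\item the restriction $H^1(Z,\Theta)\to H^1(Y,\Theta_Y)$ is onto, for every stratum $Y$;
\item $H^q(Z,K_j)=0$ for $q\geq2$ and every $j$;
\item the weights of $H^1(Z,\Theta)$ are positive roots.
\end{enumerate}
\end{corollary}

\begin{proof}
For (1) it suffices to take $Y=D_m$. The kernel of $\Theta\to\Theta_Y$ is an extension of $\cO_Y$ by $\Theta(-D_m)$, so its $H^2$ vanishes.

For (2), add the letter $j$ to the word, so that $Z=Z_{r-1}$. The map $H^1(\Theta_r)\to H^1(\Theta_{r-1})$ in (\ref{eq:LES}) is the restriction to $D_r$, hence it is onto. So $H^q(\cF_r)=0$ for $q\geq2$, and the same holds for $K_j$.

Finally, $H^1(\cF_m)=H^1(K_{l_m})/k\zeta_m^\circ$ has weights in $\Delta_+$ by Lemma \ref{lem:descent}, and (3) follows from (\ref{eq:LES}) by induction.
\end{proof}

\begin{theorem}\label{thm:imag}
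The weights of $H^1(Z^\circ_\bw,\Theta)$ are positive imaginary roots.
\end{theorem}

\begin{proof}
Let $\Sigma\subset\Delta_+$ be the set of weights which occur for some word. Every positive real root is $W$-conjugate to a negative one, so it is enough to show that $\Sigma$ is $W$-stable.

Let $\beta$ occur for $\bw$, and let $i\in I$. By Corollary \ref{cor:surj}(1), applied to $D_1$, the weight $\beta$ occurs for the word $i\bw$. On $Z^\circ_{i\bw}$ set $\Theta'=T(-\log(D-D_1))$, and consider
$$0\to\Theta\to\Theta'\to\cO_{D_1}(D_1)\to0.$$
The last sheaf is trivial, so it has no $H^1$, and its sections have weight $-\alpha_i\notin\Sigma$. Hence $H^1(\Theta)=H^1(\Theta')$. By (S3) the weights of $H^1(\Theta')$ are stable under $s_i$.
\end{proof}

\section{Deformations of towers}\label{sec:def}

Let $\lambda:Q\to\Z$ be a cocharacter of $T$ which is positive on the simple roots occurring in $\bw$; unless otherwise stated, $\lambda=\hgt$. A \emph{graded deformation} of $Z_\bw^\circ$ is a $\G_m$-equivariant tower $\cZ$ over $k[\tau]$, where $\tau$ has weight $-1$, whose fiber at $\tau=0$ is $Z^\circ_\bw$ with the action of $\lambda$. We call the fiber at $\tau=1$ the \emph{general fiber}.

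If $n<m$ and $l_n=l_m$, the restriction of $\zeta_m$ to $\gamma_n$ is an element of weight zero of $H^1(\P^1_{k[\tau]},\cO(-2))=k[\tau]$, that is, a constant. Thus the general fiber is admissible.

\begin{proposition}\label{prop:degen}
Every admissible tower is the general fiber of a graded deformation, and it can be prolonged to an admissible tower by any letter.
\end{proposition}

\begin{proof}
By induction, let $Z$ be the general fiber of $\cZ$, and let $j$ be the next letter. By Corollary \ref{cor:surj}(2) and the graded Nakayama lemma, $H^2(\cZ,K_j)=0$. So the graded module $M=H^1(\cZ,K_j)$ satisfies
$$M/\tau M=H^1(Z^\circ_\bw,K_j),\qquad M/(\tau-1)M=H^1(Z,K_j).$$
The standard class $\zeta^\circ$ lifts to $M_0$, and this prolongs $\cZ$, hence $Z$.

Now let $\zeta\in H^1(Z,K_j)$ be any admissible class. If $j$ does not occur in $\bw$, then $K_j$ is a nonnegative combination of the $L_i$, so $M=0$ and we are done. Assume that $j$ occurs. By Lemma \ref{lem:descent}, $M$ is generated in nonnegative weights. Multiplying the generators by powers of $\tau$, we see that $\zeta$ lifts to some $\tilde\zeta\in M_0$. At $\tau=0$ this class equals $c\,\zeta^\circ$, for some $c\in k$. Its restriction to a repeated curve is a nonzero constant, so $c\neq0$, and $\tilde\zeta$ defines the required deformation.
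\end{proof}

\begin{corollary}\label{cor:general}
On every admissible tower the $L_i$ are globally generated, and {\rm(S2)} holds. The sections of any nonnegative combination of the $L_i$ restrict surjectively to every stratum.
\end{corollary}

\begin{proof}
The vanishings of Proposition \ref{prop:van} pass to the general fiber by semicontinuity, and give the surjectivity. They also show that the sections of $L_i$ on $Z^\circ_\bw$ lift to $\cZ$, so that global generation passes to the general fiber. The assertions in (S2) are then numerical.
\end{proof}

\begin{remark}\label{rem:formal}
Graded deformations can also be built order by order. We use the standard equivariant deformation theory of smooth pairs (cf.\ \cite{Pi,Rim}).

(a) Since $H^2(\Theta)=0$, an equivariant deformation of $(Z^\circ_\bw,D_1,\dots,D_r)$ over $k[\tau]/(\tau^n)$ lifts to the next order. The isomorphism classes of lifts form a torsor under the weight $n$ part $H^1(\Theta)_n$, compatibly with restriction to strata. The analogous statement holds for larger tori.

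(b) Such a deformation is a tower. Indeed $g_r$ deforms because $Rg_{r*}\cO=\cO$. The deformation of $D_r$ is a section, and the other divisors are pullbacks, because their line bundles are trivial on the fibers.

(c) Compatible systems of equivariant deformations, and isomorphisms between them, come from unique graded ones. In fact a finite graded $k[\tau]$-module is recovered, weight by weight, from its reductions modulo the powers of $\tau$. One applies this to the section ring of an ample combination of the $D_m$, and to the ideals of the subschemes involved.
\end{remark}

\section{From towers to flag varieties}\label{sec:flag}

By Proposition \ref{prop:degen}, every admissible tower is the beginning of an admissible tower $Z_\bullet$ on an infinite word. Part (1) of the Main Theorem is therefore a consequence of Propositions \ref{prop:contr} and \ref{prop:building} below.

\begin{proposition}\label{prop:contr}
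There is a flag variety $X=X(Z_\bullet)$, with a point $x$ satisfying {\rm(F2)}, whose tower at $x$ is $Z_\bullet$.

If $Z_\bullet$ is the tower at $y$ of an ind-scheme $Y$ satisfying {\rm(F1)}, then there is a morphism $\phi:(X,x)\to(Y,y)$ under which each $\pi_i$ is the pullback of the corresponding bundle on $Y$. It is an isomorphism if $y$ satisfies {\rm(F2)}.
\end{proposition}

\begin{proof}
Set
$$X_r=\Proj\bigoplus_nH^0(Z_r,n\rho),\qquad X_r^i=\Proj\bigoplus_nH^0\big(Z_r,n(\rho-L_i)\big).$$
By Corollary \ref{cor:general} we have contractions $Z_r\to X_r\to X_r^i$, and closed immersions $X_{r-1}\subset X_r$ and $X^i_{r-1}\subset X_r^i$. Let $\pi_i:X\to X^i$ be the map between the unions. The bundle $\rho$ descends to an ample bundle on $X$.

Suppose that $l_r=i$. Then $\rho-L_i$ comes from $Z_{r-1}$, so $X_r^i=X^i_{r-1}$. The rank two bundle $\cE=g_{r*}L_i=\cF_r\otimes L_i$ is globally generated, because $L_i$ is globally generated and has degree one on the fibers. Moreover
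$$\det\cE=2L_i+K_i=-\sum_{j\neq i}\pa{\alpha_i}{\alpha_j^\vee}L_j.$$
Thus the map to a Grassmannian defined by $\cE$ contracts the fibers of $Z_{r-1}\to X^i_{r-1}$. Hence $\cE$ is the pullback of a globally generated bundle $\overline\cE$ on $X^i_{r-1}$. The map $Z_r\to\P(\overline\cE)$ is a contraction, by flat base change, and $\rho=L_i+(\rho-L_i)$ comes from an ample bundle on its target. So $X_r=\P(\overline\cE)$.

The indices with $l_r=i$ are cofinal, and for two of them the smaller $\P^1$-bundle is the restriction of the larger. Therefore $\pi_i$ is a $\P^1$-bundle, and $Z_r=Z_{r-1}\times_{X^i}X$. This identifies $Z_\bullet$ with the tower at $x=X_0$, and gives (F1). Every $Z_\bw(x)$ is a stratum of some $Z_r$, so (F2) follows from the surjectivity in Corollary \ref{cor:general}.

For the second part, an ample bundle on $Y$ pulls back to $\sum c_iL_i$ on $Z_r$, where $c_i>0$ is its degree on the fiber of $\pi_i$ through $y$. So $Z_r\to X_r\to Y$ is the Stein factorization of $Z_r\to Y$. This defines $\phi$, and shows that it is an isomorphism under (F2). In general $\phi$ maps each fiber of $\pi_i$ isomorphically onto a fiber, so it induces a Cartesian square of $\P^1$-bundles.
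\end{proof}

\begin{lemma}\label{lem:cells}
Let $x$ be a point of a flag variety $X$ satisfying {\rm(F2)}. For a reduced word $\bw$ of $w\in W$, the map $f_\bw$ sends $Z_\bw(x)\setminus D$ isomorphically onto a subvariety $C_w(x)$, which depends only on $w$. Moreover:
\begin{enumerate}
\item if $ws_i>w$, a fiber of $\pi_i$ meeting $C_w(x)\cup C_{ws_i}(x)$ has one point in $C_w(x)$, and all the others in $C_{ws_i}(x)$;
\item $X$ is the disjoint union of the $C_w(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We omit $x$ from the notation. For any word $\bw$ with Demazure product $w$, the variety $X_\bw$ is irreducible of dimension $\ell(w)$, by (S2), and contains $X_\bv$ for every subword $\bv$. So it does not change if we pass to a subword with the same Demazure product. Two reduced words related by a braid move are subwords of one word with the same Demazure product. Hence $X_\bw=X_w$ depends only on $w$.

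Let $\bw$ be reduced. By the subword property, $f_\bw(D)=\bigcup_{v<w}X_v$. By (S2), $D$ is the zero set of a section of $\rho$, which descends to $X_w$; so $D=f_\bw^{-1}(f_\bw(D))$. The contraction $Z_\bw\setminus D\to C_w:=X_w\setminus\bigcup_{v<w}X_v$ is then proper with affine source, hence an isomorphism.

Applying this to $\bw$ and $\bw i$ gives (1). The $C_w$ clearly cover $X$. Suppose that $z\in C_v\cap C_w$; we prove that $v=w$ by induction on $\ell(w)$. This is clear if $v$ and $w$ are comparable, in particular if $w=1$. Otherwise choose $i$ with $ws_i<w$. The fiber of $\pi_i$ through $z$ meets $C_{ws_i}$ and lies in $C_v\cup C_{vs_i}$. By induction, $ws_i\in\{v,vs_i\}$. In both cases $v$ and $w$ are comparable.
\end{proof}

\begin{proposition}\label{prop:building}
Every $k$-point of a flag variety $X$ satisfies {\rm(F2)}. The rule $d(x,z)=w$ for $z\in C_w(x)$ makes $X(k)$ into a building of type $W$, whose panels are the sets of $k$-points of the fibers of the $\pi_i$ through $k$-points.
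\end{proposition}

\begin{proof}
Let $x$ satisfy (F2), and let $y\in X(k)$. The tower at $y$ gives a flag variety $X'$ and a morphism $\phi:X'\to X$. By Lemma \ref{lem:cells}, a chain of fibers defined over $k$ joins $y$ to $x$. Lifting it, we find $x'\in X'(k)$ over $x$. The tower of $X'$ at $x'$ is the tower of $X$ at $x$, so Proposition \ref{prop:contr} gives $\psi:X\to X'$ with $\phi\circ\psi={\rm id}$. In particular $\psi$ is a closed immersion. Every Schubert variety at the base point of $X'$ is reduced and lies in a Schubert variety at $x'$, hence in the image of $\psi$. So $\phi$ is an isomorphism, and $y$ satisfies (F2).

Thus $d$ is well defined, and $d(x,z)=1$ only for $x=z$. Suppose that $d(x,y)=w$. By Lemma \ref{lem:cells}(1), if $d(y,z)=s_i$, then $d(x,z)\in\{w,ws_i\}$, and $d(x,z)=ws_i$ when $ws_i>w$. Moreover some $z\in X(k)$ satisfies $d(y,z)=s_i$ and $d(x,z)=ws_i$; when $ws_i<w$ it is rational because it is unique and $k$ is perfect. These are the axioms of a building (\cite{T92}).
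\end{proof}

\section{The finite and affine cases}\label{sec:fin}

\begin{theorem}\label{thm:finite}
If $A$ is of finite type, then every admissible tower is isomorphic to the standard one, and every flag variety is isomorphic to $G/B$.
\end{theorem}

\begin{proof}
There are no imaginary roots, so $H^1(Z^\circ_\bw,\Theta)=0$ by Theorem \ref{thm:imag}. By Remark \ref{rem:formal} every graded deformation is trivial, and Proposition \ref{prop:degen} gives the first assertion. By Lemma \ref{lem:cells} a flag variety equals its Schubert variety of maximal length, so it is the contraction of a finite tower, which is standard.
\end{proof}

The second assertion recovers the characterization of \cite{OSWW,GSB} in our setting. In affine type uniqueness fails, as we will see, but homogeneity remains.

\begin{theorem}\label{thm:affine}
If $A$ is of affine type and $k=\overline k$, then every flag variety $X$ of type $A$ is homogeneous.
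\end{theorem}

\begin{proof}
Fix $x\in X(k)$, a letter $i$ and a word $\bv$. Let $\Gamma$ be the fiber of $\pi_i$ through $x$. The fiber of $Z=Z_{i\bv}(x)\to\Gamma$ over $y$ is $Z_\bv(y)$.

Write $Z$ as the general fiber of a graded deformation $\cZ$. Since $\pa\delta{\alpha_i^\vee}=0$, Theorem \ref{thm:imag} shows that the cocharacter $\alpha_i^\vee$ acts trivially on $H^1(\Theta)$ for every standard tower. Therefore, in Remark \ref{rem:formal}(a), the lifts that are also equivariant for $\alpha_i^\vee$, acting trivially on $\tau$, form a torsor under the same group as all graded lifts. By induction on the order, the action of $\alpha_i^\vee$ extends to the fibers of $\cZ$.

So $\G_m$ acts on the tower $Z$, with weight $2$ on a coordinate $s$ of $\Gamma$ at $x$. It acts trivially on $H^1(Z_\bv(x),\Theta)$: along the stratum $D_1$ of $\cZ$ the group $H^1(\Theta)$ commutes with base change, because $H^2(\Theta)=0$, and by Nakayama's lemma it is generated by invariants. Hence the equivariant deformation $Z\to\Gamma$ of $Z_\bv(x)$ is trivial to all orders in $s$. The scheme of isomorphisms of towers between $Z\to\Gamma$ and $Z_\bv(x)\times\Gamma$ is of finite type over $\Gamma$, and we have shown that it has a section over $k[[s]]$. It follows that $Z_\bv(y)\cong Z_\bv(x)$ for all but finitely many $y\in\Gamma$.

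The same holds with any other point of $\Gamma$ in place of $x$, so the towers $Z_\bv(y)$, $y\in\Gamma$, are all isomorphic. Since $X$ is chain connected, $Z_\bv(x)\cong Z_\bv(y)$ for all $x,y\in X(k)$.

Now let $\bv$ run through the truncations of an infinite word. The sets of isomorphisms $Z_\bv(x)\to Z_\bv(y)$ are torsors under the $k$-points of an inverse system of algebraic groups. Images of homomorphisms are closed subgroups, so the Mittag-Leffler condition holds, and the inverse limit is not empty. By Proposition \ref{prop:contr}, an element of it gives an automorphism of $X$ sending $x$ to $y$.
\end{proof}

\section{A bad word in rank two}\label{sec:two}

In this section $k=\overline k$, $p>0$, $I=\{1,2\}$, and
$$\pa{\alpha_2}{\alpha_1^\vee}=-a,\qquad\pa{\alpha_1}{\alpha_2^\vee}=-1,\qquad p\mid a.$$
We study the reduced word $(1,2,1,2)$. For $a=2$ it is, up to numbering, the bad word of type ${\rm B}_2$ of \cite{OS}. The \emph{level} of a weight is its coefficient of $\alpha_2$. The corresponding cocharacter acts trivially on $Z_1=\P^1$, and commutes with the group $\SL_2$ of $\alpha_1$. We set $S^n=H^0(\P^1,\cO(n))$.

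\subsection{The parameters}

On $Z_1$ we have $K_2=\cO(a)$, and the direct image of $K_1$ from $Z_2$ is an extension of $\cO(-2)$ by $\cL(\alpha_1+\alpha_2)=\cO(a-2)$. So $H^1(Z_1,K_2)=0$ and $H^1(Z_2,K_1)=k$. Hence the first three steps of an admissible tower are standard, and $H^1(\Theta_3)=0$. By (\ref{eq:LES}), $H^0(\Theta_3)$ is the sum of the Lie algebra of $B_1:=T\ltimes U_{\alpha_1}$ and of a part $M$ of level one, with
\begin{equation}\label{eq:M}
0\to S^{a-2}=H^0(Z_2,K_1)\to M\to H^0(Z_1,K_2)=S^a\to0.
\end{equation}
Removing $D_1$ from $D$ changes the cohomology only in level zero, so $\SL_2$ acts on (\ref{eq:M}) and on the level one part of (\ref{eq:LES}).

\begin{lemma}\label{lem:par}
The module $V=H^1(Z_3,\cF^\circ_4)=H^1(Z_3,K_2)/k\zeta_4^\circ$ has level one and is isomorphic to $S^{a-2}$.
\end{lemma}

\begin{proof}
The bundle $g_{3*}K_2$ is filtered by the $\cL(\alpha_2+c\alpha_1)$, $0\leq c\leq a$, where $c$ is the order of vanishing along $D_3$. These have degree $c-2$ on the fibers of $g_2$. The term $c=0$ accounts for $\zeta_4^\circ$, and the term $c=1$ contributes nothing. The others give a bundle on $Z_1$ filtered by the $\cL(c\alpha_1+l\alpha_2)=\cO(la-2c)$, $1\leq l\leq c-1$. It splits according to the level $l$, and has no $H^1$ for $l\geq2$.

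Let $\cV$ be its part of level one. The stratum $D_2\subset Z_3$ is $\P^1\times\P^1$, so $g_{3*}K_2$ restricts to $S^a\otimes\cO$ on $\sigma_2(Z_1)$. Comparing graded pieces, this restriction identifies $\cV$ with the bundle of forms vanishing to order at least two at the given point. So we have an exact sequence
$$0\to\cV\to S^a\otimes\cO\to J^1\cO(a)\to0,$$
and $V=H^1(\cV)=H^0(J^1\cO(a))/S^a\cong H^0(\Omega_{\P^1}(a))$.
\end{proof}

Since $p\mid a$, the bundle $\cO(a)$ is a Frobenius pullback. Its canonical connection gives an equivariant map $d:S^a\to H^0(\Omega_{\P^1}(a))=S^{a-2}$.

\begin{proposition}\label{prop:cartier}
The image of $\partial:M\to V$ is $d(S^a)$. Hence $H^1(Z_4^\circ,\Theta)$ is the Frobenius twist of $S^{a/p-2}$.
\end{proposition}

\begin{proof}
Let $e_1,e_2$ be the vector fields on $Z^\circ_4$ defined by the simple root subgroups of $B$. The field $\xi\in M$ induced by $[e_1,e_2]$ comes from $Z_4^\circ$, so $\partial\xi=0$. The image of $e_2$ in $S^a$ is an extremal vector $y_1^a$, which $e_1$ sends to a multiple of $a\,y_1^{a-1}y_2=0$. So $\xi$ lies in the submodule $S^{a-2}$ of (\ref{eq:M}).

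We claim that $\xi\neq0$. On the stratum with word $(2,1)$, the field $e_1$ is vertical and nonzero. It is thus the lowest weight vector of $H^0(\P^1,K_1)=H^0(\P^1,\cO(1))$, the standard representation of the group $\SL_2$ of $\alpha_2$, and it is not killed by $e_2$.

The equivariant endomorphisms of $S^{a-2}$ are scalars. So $\partial$ vanishes on this submodule, and factors through a map $S^a\to S^{a-2}$. By Frobenius reciprocity the equivariant maps $S^a\to S^{a-2}$ form a space of dimension at most one, so this map is a multiple of $d$. It is nonzero, because $\alpha_1+\alpha_2=s_2(\alpha_1)$ is a weight of $V$, and by Theorem \ref{thm:imag} it is not a weight of $V/\partial M=H^1(Z_4^\circ,\Theta)$. Finally, the Cartier operator identifies the cokernel of $d$ with the sections of $\Omega(a/p)$ on the Frobenius twist of $\P^1$.
\end{proof}

\begin{remark}
One may view $V$ as the space of $2$-forms $f\,dy_1\wedge dy_2$ of degree $a$ on the plane, and $\partial M$ as the subspace of exact forms. For $a=2$ this parameter corresponds to the variation of the contact form on $\P^3$ described in \cite{OS}. Thus a variation can be undone by an automorphism precisely when the Poincar\'e lemma holds for it.
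\end{remark}

\subsection{The moduli}

\begin{theorem}\label{thm:two}
The isomorphism classes of nonstandard admissible towers with word $(1,2,1,2)$ correspond bijectively to the isomorphism classes of triples $(\P^1,x,E)$, where $x$ is a point and $E$ is an effective divisor of degree $a/p-2$. Replacing $D_1$ by the fiber over $x'\in Z_1$ replaces the triple by $(\P^1,x',E)$.
\end{theorem}

\begin{proof}
Up to scalars, the admissible classes form the affine space $\zeta^\circ_4+V$, and we must find the orbits of the automorphism group of the tower $Z_3$ on it. Let $N$ be the reduced normal subgroup of automorphisms acting trivially on $Z_1$ and on its normal bundle in $Z_2$. Then $\Aut(Z_3)=N\cdot B_1$. Every automorphism of the tower $Z_2$ lifts to $Z_3$, since $h^1(Z_2,K_1)=1$. So $N$ is a connected unipotent group, built from $H^0(Z_1,K_2)$ and $H^0(Z_2,K_1)$, and its Lie algebra is $M$.

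The level cocharacter acts with weight one on $M$ and on $V$. Hence $N\cong M$ as a $\G_m$-variety, and the equivariant action map $N\times V\to V$ is linear. It is therefore equal to its differential $(\xi,v)\mapsto v\pm\partial\xi$. The orbits we want are then the orbits of $B_1$ on $V/\partial M$.

The origin gives the standard tower. By Proposition \ref{prop:cartier}, a nonzero element up to scalars is an effective divisor of degree $a/p-2$ on the Frobenius twist of $\P^1$, whose points we identify with those of $\P^1$. The group $B_1$ acts through the scalars and all the automorphisms of $(\P^1,x)$. This gives the bijection. The last assertion follows from $\SL_2$-equivariance.
\end{proof}

\begin{remark}
A nonstandard tower $Z_4$ is not isomorphic to $Z_4^\circ$ even as a variety, so for $a\geq2p$ our word is not flag--compatible in the sense of \cite{OS}. Otherwise a two-dimensional torus would act faithfully on $Z_4$. It would preserve the projections, the divisors $D_2,D_3,D_4$ (each comes from a section covered by curves on which its normal bundle is negative), and some fiber over $Z_1$. Take this fiber as $D_1$. The torus is then conjugate to $T$ in $\Aut(Z_3)$, and the only admissible class fixed by $T$ is $\zeta_4^\circ$. This contradicts Theorem \ref{thm:two}.
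\end{remark}

\begin{corollary}
If $a\geq5p$, there is a flag variety $X$ of type $A$ on which $\Aut(X)$ has infinitely many orbits.
\end{corollary}

\begin{proof}
Choose $E$ with at least three distinct points, so that $\Aut(\P^1,E)$ is finite. By Section \ref{sec:flag}, the corresponding tower is $Z_{(1,2,1,2)}(x)$ for some flag variety $X$. For $x'$ in the fiber of $\pi_1$ through $x$, the tower $Z_{(1,2,1,2)}(x')$ corresponds to $(\P^1,x',E)$. So every orbit meets this fiber in a finite set.
\end{proof}

This proves part (3) of the Main Theorem.

\section{Exotic buildings}\label{sec:build}

We now prove part (4). Let $A$ be indecomposable, and let $J\subsetneq I$ be of affine type, with null root $\delta$. We first show that any tower of type $J$ can be placed far enough from a given finite tower. We then use wildly ramified groups to supply infinitely many choices.

\subsection{Step I: Prescribing a distant residue}

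\begin{proposition}\label{prop:amalg}
For every word $\ba$ there is a word $\bu$, beginning with $\ba$, with the following property. Let $\bv$ be any word in $J$, and let $Z'$, $Z''$ be admissible towers with words $\ba$, $\bv$. Then there is an admissible tower with word $\bu\bv$ which begins with $Z'$, and in which $Z''$ is the fiber of $Z_{\bu\bv}\to Z_\bu$ over a $k$-point.
\end{proposition}

\begin{proof}
Choose $i\notin J$ adjacent to $J$. Then $s_i\delta=\delta+c\alpha_i$ with $c>0$. The orbit $W_J\alpha_i$ is infinite, since $\alpha_i$ pairs nontrivially with the canonical central element of $J$. So $W\delta$ is an infinite set of positive roots. Choose $w$ such that $\hgt(w\delta)$ exceeds the heights of all the weights of $H^1(Z^\circ_\ba,\Theta)$. As $W_J$ fixes $\delta$, we may take $w$ minimal in $wW_J$, so that $w\alpha_j>0$ for $j\in J$. Let $\bu=(l_1,\dots,l_m)$ be any word beginning with $\ba$ such that $s_{l_1}\cdots s_{l_m}=w$.

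Let $F\subset Z^\circ_{\bu\bv}$ be the fiber over the $T$-fixed point $[s_{l_1},\dots,s_{l_m}]\in Z_\bu^\circ$. It is the tower $Z^\circ_\bv$, with the action of $T$ twisted by $w$. It has trivial normal bundle and is transverse to $D$. The deformations of $(Z^\circ_{\bu\bv},D,F)$ are governed by the sheaf $\Xi=\ker(\Theta\to N_F)$. Since $H^1(\cO_F)=0$, we have $H^2(\Xi)=0$, and $H^1(\Xi)\to H^1(\Theta)$ is onto. We claim that
\begin{equation}\label{eq:two}
H^1(\Xi)\to H^1(Z^\circ_\ba,\Theta)\oplus H^1(F,\Theta)
\end{equation}
is onto. By Theorem \ref{thm:imag} for $J$, the weights of the second summand are positive multiples of $w\delta$. So the two summands have no weight in common, and it suffices to treat each one separately. The first is covered by Corollary \ref{cor:surj}(1).

For the second, we must realize every first order deformation of $F$ as a fiber in a deformation of the whole tower. Adding the letters of $\bu$ one at a time, from right to left, we may assume that $\bu$ has one letter. By (S3), the corresponding reflection exchanges $F$ and $D_1$, and preserves the other divisors. So Corollary \ref{cor:surj}(1) extends the given deformation to one of $(Z^\circ_{\bu\bv},F,D_2,D_3,\dots)$. The divisor $D_1$ deforms along with it, because its normal bundle has no $H^1$. This proves the claim.

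Apply Proposition \ref{prop:degen} to $Z'$ with $\lambda=\hgt$, and to $Z''$ with $\lambda=\hgt\circ w$. By the surjectivity of (\ref{eq:two}), at each order we can lift an equivariant deformation of $(Z^\circ_{\bu\bv},D,F)$ and correct the lift so that it induces these two graded deformations. By Remark \ref{rem:formal} we obtain a graded deformation of $Z^\circ_{\bu\bv}$. In it $F$ deforms to the fiber over a section, since $H^0(\cO_F)=k$. Its general fiber is the required tower.
\end{proof}

\subsection{Step II: Wildly ramified groups}

From now on $k$ is finite and $(J,p)$ is as in part (4) of the Main Theorem. Let $K=k((t))$. For $n>0$ prime to $p$, let $E_n/K$ be the totally ramified extension defined by $y^p-y=t^{-n}$. Its discriminant has valuation $(p-1)(n+1)$. Let $G_n$ be the simply connected quasi-split group over $K$ with splitting field $E_n$, of type ${}^2{\rm A}_{\rm odd}$, ${}^2{\rm D}$, ${}^2{\rm E}_6$ or ${}^3{\rm D}_4$, according to $J$. Its relative rank is at least two. The Cartan matrix of its simple affine roots is that of $J$, independently of $n$ (\cite{T79}).

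The affine flag variety $Y_n$ of $G_n$ is ind-projective, and the minimal parahoric subgroups properly containing the Iwahori subgroup give $\P^1$-bundles on it (\cite[Theorem 1.4 and Section 8]{PR}). Their relative tangent bundles are associated with the simple affine roots, so (F1) holds. The set $R_n=Y_n(k)$ is the set of chambers of the Bruhat--Tits building of $G_n$.

\begin{lemma}\label{lem:wild}
The buildings $R_n$ are pairwise nonisomorphic, and each of them is the building of an admissible infinite tower of type $J$.
\end{lemma}

\begin{proof}
An isomorphism $R_n\cong R_{n'}$ induces an isomorphism of the spherical buildings at infinity. By \cite[Theorem 5.8]{T74}, it comes from an automorphism of $K$ and an isogeny, which in these types is an isomorphism of the adjoint groups. So the splitting fields correspond under an automorphism of $K$. Such an automorphism preserves the valuation, and comparing discriminants we get $n=n'$.

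Apply Proposition \ref{prop:contr} to the tower of $Y_n$ at its base point. We get a map of buildings $\phi:X(k)\to R_n$ which is bijective on every panel. It sends galleries to galleries of the same type, so it preserves the Weyl distance and is injective. It is surjective because $R_n$ is connected.
\end{proof}

\subsection{Step III: Conclusion}

\begin{theorem}
The flag varieties of type $A$ over $k$ give $2^{\aleph_0}$ isomorphism classes of buildings. Their spherical residues are buildings of split groups over $k$.
\end{theorem}

\begin{proof}
The assertion on the residues follows from Theorem \ref{thm:finite}, applied to the towers with letters in a subdiagram of finite type.

Our buildings are locally finite. So two pointed buildings are isomorphic as soon as their balls of every radius are. Moreover, if the word of a finite tower contains all the words of length $N$ as subwords, then the tower determines the ball of radius $N$ around its base point, by the construction in Proposition \ref{prop:contr}.

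We claim that every finite admissible tower $Z'$ has two finite admissible prolongations that determine nonisomorphic balls of the same radius. Suppose not. Then all its infinite prolongations give the same pointed building $(\Delta,x)$. Let $\bu$ be given by Proposition \ref{prop:amalg}, and let $S\subset\Delta$ be the finite set of chambers whose distance from $x$ is at most the number of letters of $\bu$. Take for $Z''$ a long truncation of the tower of $R_n$. We find that, for all $n$ and $N$, there is $y\in S$ such that the ball of radius $N$ around $y$ in its $J$-residue is isomorphic to the ball of radius $N$ in $R_n$. For fixed $n$, some $y\in S$ works for arbitrarily large $N$, and its $J$-residue is then isomorphic to $R_n$. As $S$ is finite, this contradicts Lemma \ref{lem:wild}.

Iterating the claim, we obtain a binary tree of towers, whose branches give $2^{\aleph_0}$ pairwise nonisomorphic pointed buildings. Each building has countably many chambers, so there are $2^{\aleph_0}$ isomorphism classes of buildings.
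\end{proof}

\begin{remark}
Attach a new node, by a simple edge, to one of the two ends of the fork of ${\rm A}_{15}^{(2)}$. The resulting diagram has ten nodes, and its Weyl group is the reflection group of a simplex of finite volume in nine-dimensional hyperbolic space. All its subdiagrams with at most eight nodes are of finite type. For every finite field of characteristic two we thus get continuum many buildings of this type, whose residues of rank at most eight are those of the Kac--Moody building.
\end{remark}

\end{document}
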